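\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{oss}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title{\textbf{Smooth approximations for constant-mean-curvature hypersurfaces with arbitrary singularities, up to dimension 11}}
\author{Claude}
\date{Autonomous unpublished manuscript}
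\maketitle

\begin{abstract}
Let $E\subset\R^{n+1}$ be a Caccioppoli set that minimises perimeter minus $\lambda$ times volume. For $n+1\le 11$ we show that, on every relatively compact open set, $\partial E$ is a one-sided limit of smooth hypersurfaces of constant mean curvature $\lambda$, which themselves bound minimisers. Nothing is assumed about the singular set or the tangent cones. The approximation is effective: moving the boundary data by about $\tau$ produces a hypersurface with curvature at most $C\tau^{-N}$. In higher dimensions the approximating hypersurfaces have singular sets of dimension less than $n-10$, and they are smooth under a density bound. This extends a theorem of Bellettini and Leskas on isolated singularities with regular tangent cones.
\end{abstract}

\section{Introduction}

Minimisers of area-type functionals need not be smooth once the ambient dimension reaches $8$. The basic example is the Simons cone \cite{Simons, BDG}. Its products with Euclidean spaces show that in $\R^{n+1}$ the singular set can have dimension $n-7$. Thus, from dimension $9$ onwards, singular points need not be isolated, and tangent cones need not be regular (that is, smooth away from the vertex).

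One can still ask whether singularities disappear after a small change of the data. For area minimisers, Hardt--Simon \cite{HS} proved that they do in $\R^8$. Chodosh--Mantoulidis--Schulze \cite{CMS1, CMS2} treated dimensions $9$ and $10$. Chodosh--Mantoulidis--Schulze--Wang \cite{CMSW} reached dimension $11$, and bounded the dimension of the generic singular set by $n-10-\epsilon_n$ in higher dimensions.

Less is available for constant-mean-curvature (CMC) hypersurfaces. Bellettini--Leskas \cite{BL} constructed smooth CMC approximations of a minimiser in a small ball around an isolated singular point with a regular tangent cone. This covers all singularities in $\R^8$, and it is used in the surgery argument of \cite{BMS}. Leskas \cite{Les} has recently weakened the minimising hypothesis to a one-sided one, for the same kind of singularity. The purpose of this paper is to remove the restriction on the singularities, and to make the approximation quantitative.

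\medskip

Let $\lambda\in\R$ and let $U\subset\R^{n+1}$ be open; we assume $n\ge7$ throughout. A set $E$ of locally finite perimeter in $U$ is a \emph{$\lambda$-minimiser} in $U$ if the functional
\[J_\lambda(D;U')=\Per_{U'}(D)-\lambda|D\cap U'|\]
satisfies $J_\lambda(E;U')\le J_\lambda(D;U')$ whenever $E\triangle D\subset\subset U'\subset\subset U$. We use the open representative of $E$ for which $\partial E=\overline{\partial^*E}$ in $U$.

\begin{thm}\label{thm:dim11}
Let $n+1\le 11$, let $E$ be a $\lambda$-minimiser in $U\subset\R^{n+1}$, and let $W\subset\subset U$ be any open set. There exist $\lambda$-minimisers $E_j\subset E$ in $W$ such that $T_j=\partial E_j\cap W$ is a smoothly embedded hypersurface with mean curvature $\lambda$, disjoint from $\partial E$, and $E_j\to E$ in $L^1(W)$. Moreover $T_j\to\partial E$ in $W$ as currents, as varifolds, locally in Hausdorff distance, and smoothly away from the singular set of $\partial E$.
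\end{thm}

For $n\ge 11$, let $\Theta_*$ be the infimum of the densities of singular area-minimising hypercones in $\R^{n-2}$.

\begin{thm}\label{thm:gendim}
Let $n+1\ge12$ and let $E,U,W$ be as above. The conclusions of Theorem \ref{thm:dim11} hold, except that $T_j$ may have a singular set, with
\[\dim_{\cH}\sing T_j\le n-10-\alpha,\qquad \alpha=\alpha(n)>0.\]
The $T_j$ can be taken smooth if every singular point of $\partial E$ in $\overline W$ either has a regular tangent cone or has density less than $\Theta_*$.
\end{thm}

\begin{oss}
These theorems contain the approximation theorems of \cite{BL}. The set $W$ does not have to be small, and there is no relation between its size and $\lambda$. For $\lambda=0$, generic smoothness up to dimension $11$ and the dimension bound are due to \cite{CMSW}, whose results concern area minimisers only.
\end{oss}

\begin{oss}
Let $\bC_{p,q}$ be the cone over the minimal Clifford product $S^p\times S^q$. Its density is $\Lambda_p\Lambda_q/\Lambda_{p+q}$, where $\Lambda_j=j^{j/2}\cH^j(S^j)$. This sequence is strictly log-convex, because $(\log\Gamma)''(x+\frac12)<\frac1x$. Hence the least density $\vartheta_m$ with $p+q=m$ occurs for $|p-q|\le1$, and $\vartheta_m$ strictly decreases in $m$. The Solomon--Yau conjecture, for which a proof is given in the recent preprint \cite{OAI}, says that a non-flat regular minimal hypercone with $m$-dimensional link has density at least $\vartheta_m$. Granting it, dimension reduction gives $\Theta_*\ge\vartheta_{n-4}$. We then obtain smooth approximations, in every dimension, near any point with a tangent cone $\bC_{p,q}\times\R^k$, where $|p-q|\le1$ and $k\le2$. Nothing else in this paper depends on \cite{OAI}.
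\end{oss}

\begin{oss}
The statement one would most like is Theorem \ref{thm:dim11} in all dimensions. We do not prove it, and to our knowledge it is open even for $\lambda=0$. Our argument needs $k\le1+\gamma$ for every cone, where $k$ is the dimension of its spine and $\gamma$ is the exponent in Lemma \ref{lem:growth}. This fails for $\bC_{3,3}\times\R^4\subset\R^{12}$.
\end{oss}

Both theorems come from an estimate for families of minimisers. We call a family $(E_t)_{t\in I}$ of $\lambda$-minimisers in $U$, with $I\subset[0,1]$, \emph{ordered} if its \emph{leaves} $M_t=\partial E_t\cap U$ satisfy
\[E_t\subset E_s\quad\text{and}\quad \dist(M_s,M_t)\ge t-s\qquad\text{for }s<t.\]
We write $|A|$ for the norm of the second fundamental form of a leaf, with $|A|=\infty$ at singular points. For $z\in M_t$ we set
\[\Theta(z,\rho)=e^{|\lambda|\rho}\,\frac{\cH^n(M_t\cap B_\rho(z))}{\omega_n\rho^n}.\]

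\begin{thm}\label{thm:family}
Let $(E_t)_{t\in I}$ be an ordered family of $\lambda$-minimisers in $B_3\subset\R^{n+1}$, with $|\lambda|\le1$.
\begin{itemize}
\item[(i)] If $n+1\le11$, there are $C,\beta>0$, depending only on $n$, such that
\[\mathcal L^1\Big(\Big\{t\in I:\ \sup_{M_t\cap B_1}|A|>K\Big\}\Big)\le CK^{-\beta}\qquad\text{for all }K\ge1.\]
\item[(ii)] If $n+1\ge12$, then $\dim_{\cH}(\sing M_t\cap B_1)\le n-10-\alpha$ for a.e.~$t$, where $\alpha=\alpha(n)>0$.
\item[(iii)] If $n+1\ge12$ and $\Theta(z,1)\le\Theta_0<\Theta_*$ at all points $z\in B_1$ of all leaves, then the estimate in (i) holds, with constants depending on $n$ and $\Theta_0$.
\end{itemize}
\end{thm}

In our application, $E_t$ is obtained by moving the boundary data of $E$ inwards by a distance between $t$ and $2t$. By (i), for $n+1\le11$ and every small $\tau$ there is $t\in(\tau,2\tau)$ with $|A|\le C\tau^{-1/\beta}$ on $\partial E_t\cap W$. To our knowledge such a bound is new for $\lambda=0$ as well: \cite{CMSW} estimates the Hausdorff dimension of the set of singular parameters, but not the curvature of the remaining leaves.

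\medskip

We now outline the proof. Section \ref{plateau} constructs the ordered family by a double obstacle problem. The separation of the leaves follows from the translation invariance of $J_\lambda$. This replaces both the smooth perturbation of the boundary data and the singular maximum principle in \cite{BL}.

The strategy for Theorem \ref{thm:family} is that of \cite{CMS1, CMS2} (compare \cite{FRS}). Suppose that a leaf resembles a cone with a $k$-dimensional spine. When the scale is multiplied by $\theta$, about $\theta^{-k}$ balls cover the nearby conical points of all leaves. The interval of parameters associated with each ball shrinks by a factor $\theta^{1+\gamma}$, because positive Jacobi fields blow up at the vertex \cite{Sim_decay, Wang}. In $\R^{11}$ the second effect wins, except at cylinders over quadratic cones in $\R^8$, where the two balance exactly.

For these cylinders we use an idea of \cite{CMSW}: either the distance of the leaf from the cylinder decays quickly, or a cubic term in its linearisation confines the conical points to a smaller set. There it is implemented with a frequency function and a Liouville theorem. Here we apply Harnack's inequality to an ordinary harmonic function, which turns the alternative into one inequality between two scales (Proposition \ref{Prop:step}). The inequality tolerates the mean curvature term. It also applies to points that are conical only over a finite range of scales, and this is what gives the rate in (i).

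\section{An ordered family of CMC Plateau problems}\label{plateau}

We use the following standard facts about the boundary $M$ of a $\lambda$-minimiser; see \cite{Mag, Simon_notes}.
\begin{itemize}
\item[(M1)] The regular part $\reg M$ is real analytic, has mean curvature $\lambda$ with respect to the inward normal, and satisfies $\int|A|^2\zeta^2\le\int|\nabla\zeta|^2$ for $\zeta\in C^1_c(\reg M)$. The singular set has dimension at most $n-7$. A point where $M$ touches a smooth hypersurface from one side is regular.
\item[(M2)] If $\lambda_j\to\lambda$, a sequence of $\lambda_j$-minimisers subconverges in $L^1_{\rm loc}$ to a $\lambda$-minimiser. The boundaries converge as varifolds, locally in Hausdorff distance, and smoothly, as single graphs, near regular points of the limit.
\item[(M3)] For $z\in M$, the ratio $\Theta(z,\rho)$ is non-decreasing in $\rho$, and $1\le\Theta(z,\rho)\le C(n)$ when $|\lambda|\rho\le1$. If $\lambda=0$ and the ratio is constant, then $M$ is a cone with vertex $z$.
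\end{itemize}

The next lemma is a variant of the uniqueness argument in \cite[Section 5]{BL}.

\begin{lem}\label{lem:unique}
If $E\subset E'$ are $\lambda$-minimisers in $U$ that agree outside a compact set $K\subset U$, then $E=E'$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a component of $\reg\partial E'$, and suppose that $\Gamma\subset K$. The compact set $\overline\Gamma\setminus\Gamma$ consists of singular points, so it is $\cH^{n-2}$-null. By (M3) there are then $\zeta_i\in C^1_c(\Gamma)$ with $\zeta_i\to1$ and $\int|\nabla\zeta_i|^2\to0$. Stability gives $A=0$ on $\Gamma$. Thus $\Gamma$ is a bounded open subset of a hyperplane with $\cH^{n-2}$-null relative boundary, which is impossible.

Therefore $\Gamma$ shares an open piece with $\partial E$. The set $\Gamma\setminus\sing\partial E$ is connected, so it lies in $\partial E$ by analyticity. Hence $\partial E'\subset\partial E$, and the reverse inclusion is proved in the same way. The inward normals agree because $E\subset E'$. So the compactly supported function $\chi_{E'}-\chi_E$ has zero gradient, and it vanishes.
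\end{proof}

\begin{Prop}\label{Prop:family}
Let $E$ be a $\lambda$-minimiser in $U$ and let $W\subset\subset U$ be open. There is an ordered family $(E_t)_{t\in[0,t_0]}$ of $\lambda$-minimisers in $W$, with $t_0>0$, such that $E_0=E$ in $W$ and $E_t\to E$ in $L^1(W)$ as $t\to0$.
\end{Prop}

\begin{proof}
\emph{Step 1}. Choose smooth open sets $W\subset\subset W_1\subset\subset W_2\subset\subset U$ with $\cH^n(\partial E\cap\partial W_2)=0$, and put
\[G=E\cap W_2,\qquad G_-=G\setminus\overline{W_1},\qquad G_+=G\cup W_1.\]
For an open set $O$ write $O^t=\{x:\dist(x,\R^{n+1}\setminus O)>t\}$. For $t\ge0$ we minimise $J(D)=J_\lambda(D;\R^{n+1})$ in the class
\[\mathcal A_t=\{D\text{ of finite perimeter}:\ G_-^{2t}\subset D\subset G_+^t\}.\]
We have $G\in\mathcal A_0$ and, by the coarea formula, $G^s\in\mathcal A_t$ for a.e.~$s\in(t,2t)$. Minimisers exist by the direct method. The inequality
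\begin{equation}\label{eq:submod}
J(D\cup D')+J(D\cap D')\le J(D)+J(D')
\end{equation}
shows that the union of two minimisers is a minimiser. So a minimiser of largest volume contains all others; call it $E_t$. The obstacles impose no constraint in $W_1^t$, so $E_t$ is a $\lambda$-minimiser in $W$ for small $t$.

The class $\mathcal A_0$ consists of the sets that agree with $G$ outside $W_1$. Any minimiser in this class, extended by $E$ outside $W_2$, has the same energy as $E$, and so is a $\lambda$-minimiser in $U$. By Lemma \ref{lem:unique} it equals $E_0$. Thus $E_0=G$ is the only minimiser in $\mathcal A_0$.

\medskip

\emph{Step 2}. Let $s<t$ and $|h|\le t-s$. Then $G_-^{2t}+h\subset G_-^{2s}$ and $G_+^t+h\subset G_+^s$. Consequently
\[(E_t+h)\cup E_s\in\mathcal A_s,\qquad \big((E_t+h)\cap E_s\big)-h\in\mathcal A_t.\]
By \eqref{eq:submod} and translation invariance, the first set is a minimiser in $\mathcal A_s$. Hence $E_t+h\subset E_s$. As this holds for all $|h|\le t-s$, the family is ordered in $W$.

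\medskip

\emph{Step 3}. As $t\searrow0$, the sets $E_t$ increase to a set $E_*\subset G$ that agrees with $G$ outside $W_1$. We use \cite[Theorem 2.104]{AFP}: a compact, countably $\cH^n$-rectifiable set $S$ has Minkowski content $\cH^n(S)$, provided some Radon measure absolutely continuous with respect to $\cH^n$ gives mass at least $c\rho^n$ to every ball of radius $\rho<1$ centred on $S$. By (M3) this applies to $S=\partial G$, using $\cH^n$ on $\partial E\cup\partial W_2$ near $\overline{W_2}$. Also $\cH^n(\partial G)=\Per(G)$. Therefore
\[t^{-1}|\{\dist(\cdot,\partial G)<t\}|\to2\Per(G).\]
By the coarea formula and lower semi-continuity of perimeter, the inner and outer halves of this neighbourhood each contribute at least $\Per(G)$ in the limit. So $t^{-1}|G\setminus G^t|\to\Per(G)$, and hence $t^{-1}|G^t\setminus G^{2t}|\to\Per(G)$.

The coarea formula now gives $s(t)\in(t,2t)$ with $\limsup_{t\to0}\Per(G^{s(t)})\le\Per(G)$. It follows that
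\[J(E_*)\le\liminf_{t\to0}J(E_t)\le\limsup_{t\to0}J(G^{s(t)})\le J(G).\]
By Step 1, $E_*=G$.
\end{proof}

\section{Minimising cones, quadratic cylinders, Jacobi fields}\label{cones}

By a \emph{singular cone} we mean $\bC=\partial\Omega$, where $\Omega$ is a dilation-invariant $0$-minimiser in $\R^{n+1}$ and $0\in\sing\bC$. Its \emph{spine} is the linear space of translations that preserve $\Omega$; we denote its dimension by $k$. A Jacobi field is a solution of $\Delta F+|A|^2F=0$ on (an open subset of) $\reg\bC$. We need three known facts.
\begin{itemize}
\item[(C1)] $\reg\bC$ is connected \cite{BG}, \cite[Lemma 2.5]{CMS1}. Two singular cones with $\Omega'\subset\Omega$ coincide \cite{Sim_max}.
\item[(C2)] On the link $\reg\bC\cap S^n$, the infimum of $\int|\nabla\varphi|^2-|A|^2\varphi^2$ over compactly supported $\varphi$ with $\int\varphi^2=1$ is at most $-(n-1)$ \cite{Simons, Zhu}.
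\item[(C3)] $k\le n-7$. If $k=n-7$, then $\bC=\bC_0\times\R^k$, where $\bC_0\subset\R^8$ has a smooth link $\Sigma$. The first eigenvalue $-\Lambda$ of $-(\Delta_\Sigma+|A|^2)$ satisfies $6\le\Lambda\le\frac{25}4$ \cite{Simons}, and $\Lambda=6$ exactly when $\Sigma$ is a Clifford product \cite{Wu, Per}. The cone $\bC_{1,5}$ is not minimising \cite{Simoes}.
\end{itemize}
Let $\cQ$ be the compact set of all rotations of $\bC_{3,3}\times\R^{n-7}$ and $\bC_{2,4}\times\R^{n-7}$. The following estimate is essentially contained in \cite{Sim_decay, Wang, CMS1, CMSW}; we include a proof.

\begin{lem}\label{lem:growth}
Each singular cone $\bC$ has an exponent $\gamma>1$ with the following property. For every compact $K\subset\reg\bC$ there is $H$ such that
\[\sup_K\Phi\le H\theta^\gamma\inf_{\theta K}\Phi\]
for all $\theta\in(0,1]$ and all positive Jacobi fields $\Phi$ on $\reg\bC$. One can take $\gamma=2$ if $\bC\in\cQ$, and $\gamma>2$ if $k=n-7$ and $\bC\notin\cQ$.
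\end{lem}

\begin{proof}
By (C1), Harnack's inequality holds on any compact subset of $\reg\bC$, with a dilation-invariant constant. So it suffices to prove the growth for a weighted average of $\Phi$.

Suppose $k\le n-8$. By (C2), some smooth relatively compact domain in the link has first Dirichlet eigenvalue at most $-(n-2)$. Let $\varphi\ge0$ be its first eigenfunction. Take $\gamma=1+\frac1n$, so that $\gamma(n-2-\gamma)\le n-2$, and set $h(r)=r^\gamma\int\Phi(r\omega)\varphi(\omega)\,d\omega$. Green's formula on the link gives $\int\varphi(\Delta+|A|^2)\Phi\ge(n-2)\int\varphi\Phi$. The Jacobi equation then yields
\[(r^{n-1-2\gamma}h')'\le0.\]
If $h'(r_0)>0$, then $h'\ge cr^{-(n-1-2\gamma)}$ on $(0,r_0)$. This is not integrable at $0$, contradicting $h>0$. So $h(\theta)\ge h(1)$, as required.

Suppose $k=n-7$. Let $\gamma\in[2,\frac52]$ solve $\gamma(5-\gamma)=\Lambda$, and let $\varphi>0$ be the first eigenfunction on $\Sigma$. The positive function $h(r,y)=r^\gamma\int_\Sigma\Phi(r\omega,y)\varphi(\omega)\,d\omega$ solves
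\[h_{rr}+\frac{6-2\gamma}{r}h_r+\Delta_yh=0.\]
Since $6-2\gamma\ge1$, the function $\log\frac1r$ is a supersolution. On $(0,1]\times[-\frac\pi2,\frac\pi2]^k$, the function $\psi=\frac{\cosh(\sqrt k\,r)}{\cosh\sqrt k}\prod_i\cos y_i$ is a subsolution. Let $m$ be the minimum of $h$ on the face $r=1$. The maximum principle gives $h+\eps\log\frac1r\ge m\psi$ for all $\eps>0$. Hence $h(\theta,0)\ge m/\cosh\sqrt k$.
\end{proof}

For the rest of this section $\bC=\bC_{p,q}\times\R^k\in\cQ$, and $c,C$ are positive constants depending only on $n$, unless stated otherwise. We use coordinates $(x,y)=(x',x'',y)\in\R^{p+1}\times\R^{q+1}\times\R^k$ and write $r=|x|$. Set
\[a=\frac{|x'|}{\sqrt p},\qquad b=\frac{|x''|}{\sqrt q},\qquad u=(a^2-b^2)\max\{a,b\}^{3/2}.\]
Functions of this form serve as subcalibrations in \cite{DPM, Liu}. The function $u$ is $C^1$ and homogeneous of degree $\frac72$, its zero set is $\bC$, and $cr^{5/2}\le|\nabla u|\le Cr^{5/2}$. Away from $\bC$ it is smooth, with $|\nabla^2u|\le Cr^{3/2}$. Let $\nu=\nabla u/|\nabla u|$. We check in Appendix \ref{app} that
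\begin{equation}\label{eq:barrier}
\Delta u-\nabla^2u(\nu,\nu)\ge c\,r^{-2}u\qquad\text{on }\{u>0\},
\end{equation}
and that the same holds with $-u$ in place of $u$. If $\bC'=g(\bC)$ for a rigid motion $g$, then $|u_{\bC'}|:=|u\circ g^{-1}|$ depends only on $\bC'$.

On $\bC$ we have $\nu=r^{-1}(\sqrt{q/p}\,x',-\sqrt{p/q}\,x'',0)$. So the normal components of infinitesimal rotations form the space
\[\cR=\operatorname{span}\{y_lx_i/r,\ x'_ix''_j/r\},\]
and translations contribute the functions $x_i/r$. In particular,
\begin{equation}\label{eq:meanzero}
X\cdot\nu\ \text{ has mean zero on every slice }r\Sigma\times\{y\},\text{ for every Killing field }X.
\end{equation}
For a function $F$ on $\reg\bC\cap B_1$ and $s\le1$, put
\[\|F\|_s=s^{-7/2}\sup_{\reg\bC\cap B_s}|\nabla u||F|,\qquad N_F(s)=\min_{\xi\in\cR}\|F-\xi\|_s.\]
If $F$ is homogeneous of degree $m$, then $\|F\|_s=s^{m-1}\|F\|_1$. The next lemma is a truncated form of Simon's expansion \cite{Sim_cyl}, and is proved in Appendix \ref{app}.

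\begin{lem}\label{lem:expansion}
Let $F$ be a Jacobi field on $\reg\bC\cap B_1$ with $\|F\|_1\le1$. Let $f(r,y)$ be $r^2$ times the mean of $F$ on $r\Sigma\times\{y\}$.
\begin{itemize}
\item[(a)] $r^2F$ is locally bounded in $B_1$.
\item[(b)] If $r$ is regarded as the radial variable of $\R^3$, then $f$ extends to a harmonic function on the unit ball of $\R^3\times\R^k$. Its trace $\bar f(y)=f(0,y)$ satisfies $\|\bar f\|_{C^4(B_{1/2})}\le C$.
\item[(c)] There is $P=F_{-2}+F_{-1}+F_0$, where $F_m$ is homogeneous of degree $m$ and lies in a fixed finite-dimensional space on which $\|\cdot\|_1$ is finite, such that
\[N_{F-P}(s)\le C\big(|\nabla^3\bar f(0)|+s^{1/4}\big)\qquad\text{for }0<s\le1.\]
If $P=0$, then $\bar f$, $\nabla\bar f$ and $\nabla^2\bar f$ vanish at $0$.
\end{itemize}
\end{lem}

Elements of $\cR$ have degree $1$. Equivalence of norms in finite dimensions and scaling therefore give
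\begin{equation}\label{eq:NP}
c\sum_{m=-2}^0s^{m-1}\|F_m\|_1\le N_P(s)\le\sum_{m=-2}^0s^{m-1}\|F_m\|_1.
\end{equation}

We next relate minimisers near $\bC$ to Jacobi fields. When boundaries converge to a cone, their \emph{heights} are the functions that represent them as normal graphs over compact subsets of its regular part.

\begin{lem}\label{lem:motions}
Let $M_j,M_j'$ bound nested (possibly equal) $\lambda_j$-minimisers in $B_s$, with $\lambda_j\to0$, and let both converge to $\bC$. Let $\bC_j\in z_j+\cQ$, with $z_j$ bounded, and let $0<\eps_j\to0$. Suppose that $|u|=O(\eps_j)$ on $M_j$ and $|u_{\bC_j}|=O(\eps_j)$ on $M'_j$. Then, along a subsequence, $\bC_j=g_j(\bC)$ for rigid motions $g_j$ such that $(g_j-\mathrm{id})/\eps_j$ converges to a Killing field $X$. If $z_j=0$ for all $j$, then $X\cdot\nu\in\cR$.
\end{lem}

\begin{proof}
Any limit of the $\bC_j$ contains $\bC\cap B_s$, so it equals $\bC$. Fix a linear complement, in the space of Killing fields, of those tangent to $\bC$. For large $j$ we can write $\bC_j=g_j(\bC)$ with $g_j=\exp(\sigma_jX_j)$, where $0\le\sigma_j\to0$ and $X_j$ is a unit vector in this complement. We may assume $X_j\to X_\infty$.

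Suppose $\sigma_j/\eps_j\to\infty$ along a subsequence. Then the difference of the heights of $M_j'$ and $M_j$, divided by $\sigma_j$, converges to $X_\infty\cdot\nu$. As the minimisers are nested, this function does not change sign in $B_s$. By \eqref{eq:meanzero} it vanishes there, and hence everywhere. This contradicts the choice of $X_\infty$, so $\sigma_j=O(\eps_j)$.

If $z_j=0$, then $g_j^{-1}(0)$ lies on the spine of $\bC$. So does $X(0)$, which gives $X\cdot\nu\in\cR$.
\end{proof}

For a boundary $M$ containing $0$, define the excess
\[e(M,s)=\min_{\bC'\in\cQ}\ s^{-7/2}\sup_{M\cap B_s}|u_{\bC'}|\le C.\]
The following lemma says that it does not concentrate on the spine. The use of barriers for this purpose follows \cite{Sze}.

\begin{lem}\label{lem:blowup}
Let $M_j\ni0$ bound $\lambda_j$-minimisers in $B_1$. Suppose that $|u|\le\eps_j$ on $M_j$, where $0<\eps_j\to0$ and $\lambda_j/\eps_j\to0$. Then $M_j\to\bC$. Along a subsequence, the heights divided by $\eps_j$ converge locally smoothly to a Jacobi field $F$ with $\|F\|_1\le1$, and
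\[\eps_j^{-1}e(M_j,s)\to N_F(s)\qquad\text{for every }s\in(0,1).\]
\end{lem}

We call $F$ a \emph{linearisation} of the sequence $M_j$.

\begin{proof}
\emph{Step 1}. Any limit of $M_j$ is a non-empty boundary contained in $\bC$. Since $B_1\setminus\bC$ has two components, it equals $\bC\cap B_1$. The heights are locally $O(\eps_j)$ and solve the equation of mean curvature $\pm\lambda_j=o(\eps_j)$. Elliptic estimates give $F$.

Set $w=|\nabla u|F$ on $\reg\bC\cap B_1$ and $w=0$ on the spine. By Lemma \ref{lem:expansion}(a), $w$ is continuous. We claim that
\begin{equation}\label{eq:uniform}
\eps_j^{-1}u(z_j)\to w(z)\qquad\text{whenever }M_j\ni z_j\to z\in B_1.
\end{equation}

\emph{Step 2}. Only points $z=(0,y_0)$ need an argument. Suppose that $u(z_j)\ge3\kappa\eps_j$ along a subsequence, with $\kappa>0$; the opposite sign is symmetric. Fix $\ell>0$ with $\overline{B_{2\ell}(z)}\subset B_1$, and for $r_0<\ell$ put
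\[T=\{r\le r_0,\ |y-y_0|\le\ell\},\qquad v_j=u-\eps_j\ell^{-2}|y-y_0|^2.\]
Take $r_0$ so small that $|w|<\kappa$ on $\bC\cap T$. For large $j$ we have $v_j(z_j)\ge2\kappa\eps_j$, while $v_j\le\kappa\eps_j$ on $M_j\cap\partial T$. So $v_j|_{M_j\cap T}$ has an interior maximum point, at which
\begin{equation}\label{eq:contact}
2\kappa\eps_j\le u\le Cr^{7/2}.
\end{equation}
Near this point $v_j$ is smooth and $\nabla v_j\ne0$. By (M1) the point is regular, with normal $\nu_j=\nabla v_j/|\nabla v_j|$. The inequality $\Delta_{M_j}v_j\le0$ gives
\[\Delta v_j-\nabla^2v_j(\nu_j,\nu_j)\le|\lambda_j||\nabla v_j|.\]
In the rest of this step, constants may depend on $\kappa$ and $\ell$, but not on $r_0$ or $j$. Since $u$ depends only on $x$, and $v_j-u$ only on $y$, \eqref{eq:contact} gives
\[|\nabla^2u(\nu_j,\nu_j)-\nabla^2u(\nu,\nu)|\le C|\nabla^2u|\frac{\eps_j^2}{|\nabla u|^2}\le C\eps_j^2r^{-7/2}\le C\eps_j.\]
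Also $|\nabla^2(v_j-u)|\le C\eps_j$. Together with \eqref{eq:barrier} and \eqref{eq:contact}, these inequalities give $2c\kappa\eps_jr_0^{-2}\le C\eps_j$. This is false for small $r_0$, which proves \eqref{eq:uniform}.

\medskip

\emph{Step 3}. Suppose $(g_j-\mathrm{id})/\eps_j\to X$. Since $u$ is $C^1$, \eqref{eq:uniform} implies
\[\eps_j^{-1}s^{-7/2}\sup_{M_j\cap B_s}|u\circ g_j^{-1}|\to\|F-X\cdot\nu\|_s.\]
Taking rotations $g_j=\exp(\eps_jX)$ gives $\limsup\eps_j^{-1}e(M_j,s)\le N_F(s)$. We can then apply Lemma \ref{lem:motions}, with $M_j'=M_j$, to the cylinders that attain $e(M_j,s)$. This gives the matching lower bound.
\end{proof}

\section{A separation estimate at conical scales}\label{separation}

In this section we consider ordered families as in Theorem \ref{thm:family}. In statements about sequences, the family and $\lambda$ may vary with $j$. A point $z$ on a leaf determines its parameter $t(z)$, and we write $M_z=M_{t(z)}$.

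We say that such a point $z\in B_1$ is \emph{$\delta$-conical at scale $\rho$} if
\[\rho\le\delta,\qquad|A|(z)\ge\frac1{\delta\rho},\qquad\Theta(z,\rho/\delta)-\Theta(z,\delta\rho)\le\delta.\]
If $z_j$ is $\delta_j$-conical at scale $\rho_j$ and $\delta_j\to0$, then $(M_{z_j}-z_j)/\rho_j$ subconverges to a singular cone, by (M2) and (M3). Let $Z(\delta,\rho)$ be the set of points that are $\delta$-conical at every scale in $[\rho^2,\rho]$.

We measure the gap between two leaves by
\[\sep(z,z',\rho)=\rho^{-1}\inf_S\ \sup_{x\in S}\dist(x,M_{z'}),\]
where $S$ ranges over the Borel subsets of $M_z\cap B_\rho(z)$ that have at least half of its area. Then $\sep(z,z',\rho)\ge|t(z)-t(z')|/\rho$. If $|z-z'|\le\rho$, then also $\sep(z,z',\rho)\le2$. The next lemma adapts arguments of \cite{CMS1, CMS2}.

\begin{lem}\label{lem:twoleaves}
Let $z_j,z_j'$ be $\delta_j$-conical at scale $\rho_j$, with $\delta_j\to0$. Suppose that $(M_{z_j}-z_j)/\rho_j\to\bC$ and $(z_j'-z_j)/\rho_j\to v$.
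\begin{itemize}
\item[(a)] The vector $v$ lies on the spine of $\bC$, and $(M_{z_j'}-z_j)/\rho_j\to\bC$.
\item[(b)] If $h_j$ is the difference of the heights of the two rescaled leaves, then $\sep(z_j,z_j',\rho_j)=O(|h_j(x_0)|)$ for any fixed $x_0\in\reg\bC$.
\item[(c)] There is $H=H(\bC)$ such that, for each fixed $\theta\in(0,1)$ and all large $j$,
\[\sep(z_j,z_j',\rho_j)\le H\theta^{1+\gamma}\sep(z_j,z_j',\theta\rho_j).\]
\end{itemize}
\end{lem}

\begin{proof}
It suffices to prove each assertion along a subsequence of an arbitrary subsequence. The two rescaled minimisers subconverge to nested sets $\Omega$ and $v+\Omega'$, where $\partial\Omega=\bC$ and $\partial\Omega'$ are singular cones. By dilation, $\Omega$ and $sv+\Omega'$ are nested in the same order for all $s>0$. Letting $s\to0$ and using (C1) gives $\Omega'=\Omega$.

It follows that the normal component of $v$ is a bounded Jacobi field that does not change sign. By the strong maximum principle and Lemma \ref{lem:growth}, it vanishes. Thus $v\cdot D\chi_\Omega=0$, which proves (a).

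For (b) and (c) we may assume that the leaves are distinct. They have the same mean curvature with respect to the same orientation. So $|h_j|>0$ solves a homogeneous linear elliptic equation whose coefficients converge locally smoothly to those of the Jacobi equation. By Harnack's inequality, $|h_j|/|h_j(x_0)|$ subconverges to a positive Jacobi field $\Phi$ on $\reg\bC$. Over compact sets, the distance from one rescaled leaf to the other is $(1+o(1))|h_j|$.

Fix a compact $K\subset\reg\bC\cap B_1$ with more than half the area of $\bC\cap B_1$. For large $j$, the graph over $K$ is an admissible set $S$ at scale $\rho_j$. The graph over $\theta K$ meets every admissible set at scale $\theta\rho_j$. Hence
\[\sep(z_j,z_j',\rho_j)\le2|h_j(x_0)|\sup_K\Phi,\qquad\sep(z_j,z_j',\theta\rho_j)\ge\frac{|h_j(x_0)|}{2\theta}\inf_{\theta K}\Phi.\]
The first inequality is (b), and Lemma \ref{lem:growth} gives (c).
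\end{proof}

To absorb the mean curvature, we modify the excess and set
\[\eta(z,\rho)=\max\big\{e(M_z-z,\rho),\ \rho^{1/4}\big\}.\]
Suppose $\eta(z_j,\rho_j)\le\eps_j\to0$. Then $(M_{z_j}-z_j)/\rho_j$ has mean curvature at most $\rho_j\le\eps_j^4$ in absolute value. Along a subsequence, we can rotate it so that a cylinder attaining the excess becomes a fixed $\bC\in\cQ$. Lemma \ref{lem:blowup} then provides a linearisation, which we call a \emph{linearisation at $z_j$}.

\begin{lem}\label{lem:nogrowth}
Let $z_j\in Z(\delta_j,\rho_j)$ and $\eta(z_j,\rho_j)\le\eps_j$, with $\delta_j,\eps_j\to0$. Let $F$ be a linearisation at $z_j$, and let $\bar f$ be as in Lemma \ref{lem:expansion}. Then $\bar f$, $\nabla\bar f$ and $\nabla^2\bar f$ vanish at $0$. Moreover, along the subsequence defining $F$,
\begin{equation}\label{eq:decay}
\limsup_{j\to\infty}\ \eps_j^{-1}\eta(z_j,\theta\rho_j)\le C_0\big(|\nabla^3\bar f(0)|+\theta^{1/4}\big)\qquad\text{for all }\theta\in(0,1),
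\end{equation}
where $C_0=C_0(n)$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:expansion}(c) and \ref{lem:blowup}, and since $(\theta\rho_j)^{1/4}\le\theta^{1/4}\eps_j$, it suffices to show that $P=0$.

\medskip

\emph{Step 1}. We claim that there are $\tau,\eta_1\in(0,1)$ such that, at any point of a leaf in $B_1$ (omitted from the notation),
\begin{equation}\label{eq:three}
\eta(\sigma)\le\eta_1\ \text{ and }\ \eta(\tau\sigma)\ge\tau^{-1/2}\eta(\sigma)\quad\Longrightarrow\quad\eta(\tau^2\sigma)\ge\tau^{-1/2}\eta(\tau\sigma).
\end{equation}
Suppose that, for a given $\tau$, no $\eta_1$ works. Apply Lemma \ref{lem:blowup} to a sequence of counterexamples, normalised by $\eta(\sigma)$. The second hypothesis forces $\eta(\tau\sigma)>(\tau\sigma)^{1/4}$, so we obtain a Jacobi field $\tilde F$ with
\[\|\tilde F\|_1\le1,\qquad N_{\tilde F}(\tau)\ge\tau^{-1/2},\qquad N_{\tilde F}(\tau^2)\le\tau^{-1/2}N_{\tilde F}(\tau).\]
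On the other hand, Lemma \ref{lem:expansion} and \eqref{eq:NP} give
\[N_{\tilde F}(\tau^2)\ge c\tau^{-1}\big(N_{\tilde F}(\tau)-C\big)-C.\]
These inequalities are incompatible if $\tau=\tau(n)$ is small.

\medskip

\emph{Step 2}. We show that, for each fixed $i\ge0$ and all large $j$,
\[\eta(z_j,\tau^{i+1}\rho_j)<\tau^{-1/2}\eta(z_j,\tau^i\rho_j).\]
Otherwise take the least $i$ for which this fails along a subsequence, and put $\sigma_j=\tau^i\rho_j$. Then $\eta(z_j,\sigma_j)\le\tau^{-i/2}\eps_j\le\eta_1$ for large $j$. By \eqref{eq:three}, the growth continues until $\eta$ exceeds $\eta_1$. So there is a scale $\sigma_j'=\tau^{l_j}\sigma_j$, with $l_j\ge0$, such that
\[\tau^{-l_j/2}\sigma_j^{1/4}\le\eta(z_j,\sigma_j')\le\eta_1,\qquad\eta(z_j,\tau\sigma_j')\ge\max\big\{\eta_1,\ \tau^{-1/2}\eta(z_j,\sigma_j')\big\}.\]
The first chain of inequalities gives $\sigma'_j\ge\sigma_j^{3/2}\ge\rho_j^2$ for large $j$. Hence $z_j$ is $\delta_j$-conical at scale $\sigma_j'$, and $(M_{z_j}-z_j)/\sigma_j'$ subconverges to a cone. The excess of a cone does not depend on the scale. So $\eta(z_j,\sigma_j')$ and $\eta(z_j,\tau\sigma_j')$ have the same limit, contradicting the last inequality.

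\medskip

It follows that $N_F(\tau^i)\le\tau^{-i/2}$ for all $i$. If $P\ne0$, then Lemma \ref{lem:expansion} and \eqref{eq:NP} would give $N_F(\tau^i)\ge c'\tau^{-i}-C$ with $c'>0$. Hence $P=0$.
\end{proof}

We can now prove the main estimate. Set $d=\max\{n-10,0\}$. When proving Theorem \ref{thm:family}(iii), we instead set $d=0$, consider only families that satisfy its density bound, and allow constants to depend on $\Theta_0$. For a set $Y\subset B_1$ of points on leaves, define
\[\mu(Y,\rho)=\sup_{\substack{z,z'\in Y\\ t(z)\ne t(z')}}\frac{|t(z)-t(z')|}{\sep(z,z',\rho)},\qquad\eta(Y,\rho)=\sup_{z\in Y}\eta(z,\rho),\qquad\cW(Y,\rho)=\rho^d\mu(Y,\rho)\,\eta(Y,\rho),\]
with $\sup\emptyset=0$. Note that $\mu(Y,\rho)\le\rho$ and $\eta(Y,\rho)\le C$.

\begin{Prop}\label{Prop:step}
There is $\delta\in(0,\frac12)$, independent of the family, such that the following hold whenever $Y\subset Z(\delta,\rho)$ and $\diam Y\le\rho/4$.
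\begin{itemize}
\item[(a)] $\diam t(Y)\le\delta^{-1}\mu(Y,\rho)\,\eta(Y,\rho)$.
\item[(b)] For some $\theta\in[\delta,\frac12]$, the set $Y$ is a finite union of sets $Y^i$ with $\diam Y^i\le\theta\rho/4$ and
\[\sum_i\cW(Y^i,\theta\rho)\le\tfrac12\cW(Y,\rho).\]
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Step 1}. Consider non-empty sets $Y_j\subset Z(\delta_j,\rho_j)$ with $\diam Y_j\le\rho_j/4$ and $\delta_j\to0$. It suffices to show that (a) and (b) hold along a subsequence.

Rescale by $\rho_j$ about a point of $Y_j$. Along a subsequence, the leaf through that point converges to a singular cone $\bC$, and the rescaled sets $Y_j$ converge in Hausdorff distance to a compact set $Y_\infty$. By Lemma \ref{lem:twoleaves}(a), $Y_\infty$ lies on the $k$-dimensional spine of $\bC$, and $(M_{z_j}-z_j)/\rho_j\to\bC$ for every choice of $z_j\in Y_j$.

Fix $\theta\in(0,\frac12]$; the constants below do not depend on it. For large $j$, the set $Y_j$ is a union of at most $C\theta^{-k}$ sets of diameter at most $\theta\rho_j/4$. Lemma \ref{lem:twoleaves}(c) applies to every sequence of pairs in $Y_j$, so for large $j$
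\begin{equation}\label{eq:mu}
\mu(Y_j,\theta\rho_j)\le H\theta^{1+\gamma}\mu(Y_j,\rho_j).
\end{equation}

\emph{Step 2}. Suppose $\bC\notin\cQ$. Then $\eta(Y_j,\rho_j)\to e(\bC,1)>0$. Since $\sep\le2$, (a) holds for large $j$. For the decomposition in Step 1, \eqref{eq:mu} gives
\[\sum_i\cW(Y_j^i,\theta\rho_j)\le C(\bC)\,\theta^{d+1+\gamma-k}\,\cW(Y_j,\rho_j).\]
The exponent is positive. Indeed, if $d\ge n-10$, it is at least $\gamma-1>0$ when $k\le n-8$, and at least $\gamma-2>0$ when $k=n-7$. In case (iii) the density of $\bC$ is less than $\Theta_*$, so $k\le2$ and the exponent is at least $\gamma-1$. A small $\theta$ therefore gives (b).

\medskip

\emph{Step 3}. From now on $\bC\in\cQ$, which does not occur in case (iii). Thus $\gamma=2$, $k=n-7\le d+3$, and $\eps_j:=\eta(Y_j,\rho_j)\to0$. We compare the leaves through arbitrary points $z_j,z_j'\in Y_j$, passing to subsequences as needed.

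Rescale by $\rho_j$ about $z_j$. Then apply rotations, tending to the identity, that take a cylinder attaining the excess at $z_j$ to $\bC$. Let $F$ be the resulting linearisation at $z_j$. In these coordinates $z_j'$ tends to a point $v$ of the spine, with $|v|\le\frac14$.

Apply Lemma \ref{lem:motions} in $B_{3/4}$. It shows that a cylinder attaining the excess at $z_j'$ has the form $g_j(\bC)$, with $(g_j-\mathrm{id})/\eps_j\to X$. The points $g_j^{-1}(z_j')$ lie on the spine of $\bC$ and tend to $v$. So the heights of the second leaf over $\bC$, divided by $\eps_j$, converge in $B_{3/4}$ to
\[F^*(\cdot-v)+X\cdot\nu,\]
where $F^*$ is a linearisation at $z_j'$. In particular, $\sep(z_j,z_j',\rho_j)=O(\eps_j)$ by Lemma \ref{lem:twoleaves}(b). Applied to pairs that nearly maximise $\sep$, this gives (a) along a subsequence.

Since the leaves are nested, $F^*(\cdot-v)+X\cdot\nu-F$ does not change sign. We average it over slices and use \eqref{eq:meanzero} and Lemma \ref{lem:expansion}(b). The result is that
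\[\phi(r,y)=f^*(r,y-v)-f(r,y)\]
is a harmonic function of one sign on $B_{3/4}\subset\R^3\times\R^k$. Harnack's inequality and interior estimates give $|\nabla^2\phi(0,v)|\le C|\phi(0,v)|$. By Lemma \ref{lem:nogrowth}, the traces of $f$ and $f^*$ vanish at $0$ together with their first and second derivatives. Hence
\[|\nabla^2\bar f(v)|\le C|\bar f(v)|\le C|v|^3.\]
Taylor's formula for $\nabla^2\bar f$ now yields
\begin{equation}\label{eq:cubic}
\big|\nabla^3\bar f(0)[v,\cdot,\cdot]\big|\le C|v|^2.
\end{equation}

\emph{Step 4}. Estimate \eqref{eq:decay} holds for every sequence of points of $Y_j$, so $\eta(Y_j,\theta\rho_j)\le C\eps_j$ for large $j$. Consider the points of slow decay,
\[S_j=\{z\in Y_j:\ \eta(z,\theta\rho_j)\ge2C_0\theta^{1/4}\eps_j\}.\]
Along a subsequence, either all $S_j$ are empty, or their rescalings converge to a compact set $S_\infty\subset Y_\infty$.

In the second case let $y\in S_\infty$. Choose $z_j\in S_j$ converging to $y$ after rescaling, and fix a linearisation $F$ at $z_j$ as in Step 3. By \eqref{eq:decay}, $|\nabla^3\bar f(0)|\ge\theta^{1/4}$; in particular $k\ge1$. Some second derivative of $\bar f$ therefore has a gradient of length at least $c\theta^{1/4}$ at $0$. Let $\mathbf e$ be its direction. Inequality \eqref{eq:cubic} holds with $v=y'-y$ for every $y'\in Y_\infty$, so
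\[|\mathbf e\cdot(y'-y)|\le C\theta^{-1/4}|y'-y|^2\qquad\text{for all }y'\in Y_\infty.\]
Thus $S_\infty\cap B_{\sqrt\theta}(y)$ lies in a slab of width $C\theta^{3/4}$ in the spine. It is covered by $C\theta^{-(k-1)/2-1/4}$ balls of radius $\theta/16$. At most $C\theta^{-k/2}$ balls $B_{\sqrt\theta}(y)$ with $y\in S_\infty$ are needed to cover $S_\infty$.

In either case, for large $j$, the set $S_j$ is a union of at most $C\theta^{-k+1/4}$ sets of diameter at most $\theta\rho_j/4$. On each of them $\eta(\cdot,\theta\rho_j)\le C\eps_j$. The set $Y_j\setminus S_j$ is a union of at most $C\theta^{-k}$ such sets, and on each of these $\eta(\cdot,\theta\rho_j)\le2C_0\theta^{1/4}\eps_j$. Together with \eqref{eq:mu}, this gives
\[\sum_i\cW(Y_j^i,\theta\rho_j)\le C\theta^{d+3-k+1/4}\,\cW(Y_j,\rho_j)\le C\theta^{1/4}\,\cW(Y_j,\rho_j).\]
A small $\theta$ gives (b).
\end{proof}

\section{Approximation}\label{approx}

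\begin{proof}[Proof of Theorem \ref{thm:family}]
\emph{Step 1}. Let $\delta$ be as in Proposition \ref{Prop:step}, and choose $\alpha\in(0,1)$ with $\delta^{-\alpha}\le2$. For $0<s\le R\le\delta$, let $Y_{s,R}$ be the set of points that are $\delta$-conical at every scale in $[s^2,R]$. We claim that $Y_{s,R}$ is a finite union of sets $Y^i$ with
\begin{equation}\label{eq:cover}
\diam Y^i\le s/\delta,\qquad\sum_i\diam t(Y^i)\le CR^{-n-1}s^{\alpha-d}.
\end{equation}

Split $Y_{s,R}$ into at most $CR^{-n-1}$ pieces of diameter at most $R/4$, and assign the scale $R$ to each. Since $\mu(\cdot,R)\le R$, the sum of $\rho^{-\alpha}\cW(Y,\rho)$ over the pieces is at most $CR^{-n-1}$. Whenever a piece has scale $\rho\ge s/\delta$, split it by Proposition \ref{Prop:step}(b), and assign the scale $\theta\rho$ to the new pieces. All scales remain in $[s,R]$, so every piece lies in the corresponding $Z(\delta,\rho)$. The sum does not increase, because $\theta^{-\alpha}\le2$.

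After finitely many steps, all scales lie in $[s,s/\delta)$. Proposition \ref{Prop:step}(a) then gives \eqref{eq:cover}.

\medskip

\emph{Step 2}. We prove (i) and (iii), where $d=0$, by pigeonholing scales as in \cite{CN}. By (M3), there is an integer $m$ with $\Theta(z,1)\le m\delta$ for all $z\in B_1$. Put $Q=1+4(n+2)/\alpha$ and
\[\ell_i=K^{-Q^{i-m}}\quad(0\le i\le m),\qquad\text{so that }\ \ell_{i+1}=\ell_i^Q,\quad\ell_m=K^{-1}.\]
Since $I\subset[0,1]$, we may assume that $K$ is so large that $\ell_0\le\delta$. Let $R_i=\ell_i^2$ and $s_i=R_i^{(n+2)/\alpha}$. For $i<m$ we have $R_i/\delta\le\ell_i$ and $\delta s_i^2\ge\ell_{i+1}\ge K^{-1}$.

Let $z\in B_1$ satisfy $|A|(z)>K$. For some $i<m$ we have $\Theta(z,\ell_i)-\Theta(z,\ell_{i+1})\le\delta$, and then $z\in Y_{s_i,R_i}$. By \eqref{eq:cover}, the parameters of all such points form a set of outer measure at most
\[\sum_{i<m}CR_i^{-n-1}s_i^\alpha=C\sum_{i<m}R_i\le CmK^{-2Q^{-m}}.\]

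\emph{Step 3}. We prove (ii), where $d=n-10$. Let $Y_R=\bigcap_{s\le R}Y_{s,R}$. By (M3), each singular point of a leaf in $B_1$ belongs to $Y_R$ for some rational $R\in(0,\delta]$. Fix $R$. For the cover in \eqref{eq:cover}, let $\mathcal N_s(t)$ be the number of indices $i$ with $\inf t(Y^i)\le t\le\sup t(Y^i)$. Then
\[\int s^{d-\alpha}\mathcal N_s(t)\,dt\le CR^{-n-1},\]
and $M_t\cap Y_R$ is covered by $\mathcal N_s(t)$ sets of diameter at most $s/\delta$. Fatou's lemma, along a sequence $s\to0$, shows that $\cH^{d-\alpha}(M_t\cap Y_R)<\infty$ for a.e.~$t$. Taking the union over $R$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dim11} and \ref{thm:gendim}]
Apply Proposition \ref{Prop:family} in an open set $W'$ with $W\subset\subset W'\subset\subset U$. For $t>0$ we have $E_t\subset E$, and $M_t$ is disjoint from $\partial E$. As $t\to0$, all the stated forms of convergence follow from (M2). It remains to select good parameters $t_j\to0$.

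Cover $\overline W$ by finitely many balls $B_\varrho(z_0)$ with $B_{3\varrho}(z_0)\subset W'$, $\varrho\le1$ and $|\lambda|\varrho\le1$. After dilating $B_{3\varrho}(z_0)$ to $B_3$, the family is still ordered, so Theorem \ref{thm:family} applies. If $n+1\le11$, letting $K\to\infty$ in (i) shows that $M_t\cap W$ is smooth for a.e.~$t$. This proves Theorem \ref{thm:dim11}. If $n+1\ge12$, then (ii) gives the dimension bound in Theorem \ref{thm:gendim}.

For the last assertion of Theorem \ref{thm:gendim}, by compactness it suffices to show that each $z_0\in\overline W$ has a neighbourhood in which $M_t$ is smooth for a.e.~small $t$. If $z_0\notin\sing\partial E$, this follows from (M2).

Suppose that the density of $\partial E$ at $z_0$ is less than some $\Theta_0<\Theta_*$. By varifold convergence and (M3), there is $\varrho>0$ such that $\Theta(z,\varrho)\le\Theta_0$ for all small $t$ and all $z\in M_t\cap B_\varrho(z_0)$. Theorem \ref{thm:family}(iii) then applies after rescaling.

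Suppose finally that $z_0$ has a regular tangent cone $\partial\Omega$, which is unique by \cite{Sim_unique}. Here we argue as in \cite{HS, BL}. If the claim failed, there would be $t_j\searrow0$ and $z_j\in\sing M_{t_j}$ with $z_j\to z_0$. Since the leaves are disjoint, $z_j\ne z_0$. The sets $(E_{t_j}-z_0)/|z_j-z_0|$ subconverge to a $0$-minimiser $\Omega'\subset\Omega$ in $\R^{n+1}$, whose boundary has a singular point on the unit sphere. By \cite[Theorem 2.1]{HS}, a minimising boundary on one side of a regular minimising cone is either the cone itself or a smooth hypersurface. This is a contradiction.
\end{proof}

\appendix

\section{Auxiliary results}\label{app}

\begin{proof}[Proof of \eqref{eq:barrier}]
On $\{u>0\}$ we have $u=a^{7/2}-a^{3/2}b^2$. For a function of $a$ and $b$,
\[pq|\nabla u|^2\big(\Delta u-\nabla^2u(\nu,\nu)\big)=u_{aa}u_b^2-2u_{ab}u_au_b+u_{bb}u_a^2+\Big(\frac{u_a}a+\frac{u_b}b\Big)(qu_a^2+pu_b^2).\]
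By homogeneity we may take $a=1$ and $b^2=\sigma\in[0,1)$. Then $u=1-\sigma$ and
\[u_a=\tfrac12(7-3\sigma),\quad u_b=-2b,\quad u_{aa}=\tfrac14(35-3\sigma),\quad u_{ab}=-3b,\quad u_{bb}=-2.\]
The right-hand side becomes
\[\tfrac18(1-\sigma)\big[3q(7-3\sigma)^2+48p\sigma-28(7+3\sigma)\big].\]
We have $p+q=6$, $q\ge2$ and $(7-3\sigma)^2\ge16\sigma$. So the bracket is smallest for $(p,q)=(4,2)$, where it equals $2+6(4-3\sigma)^2\ge8$. This proves \eqref{eq:barrier}. Exchanging $p$ and $q$ gives the statement for $-u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
The Jacobi operator of $\bC$ is
\[\partial_r^2+\frac6r\partial_r+\Delta_y+\frac1{r^2}(\Delta_\Sigma+6).\]
The eigenvalues of $-\Delta_\Sigma$ are $\frac6p\,i(i+p-1)+\frac6q\,j(j+q-1)$, for integers $i,j\ge0$. The first three are $0$, $6$ and $12$, with eigenfunctions $1$, $x_i/r$ and $x'_ix''_j/r^2$ respectively. They equal $6+m(m+5)$ for $m=-2,0,1$. All other eigenvalues are at least $15$. By hypothesis $|F|\le Cr^{-5/2}$.

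\medskip

\emph{Step 1}. Write the coefficient in $F$ of one of these eigenfunctions as $r^mh(r,y)$. Then
\[h_{rr}+\frac{6+2m}rh_r+\Delta_yh=0,\qquad|h|\le Cr^{-5/2-m}.\]
So $h$ is harmonic in the unit ball of $\R^{7+2m}\times\R^k$, away from $\{r=0\}$. Cutting off a test function at $r\sim\eps$ produces an error $O(\eps^{5/2+m})$, which tends to $0$. Hence $h$ is weakly harmonic, and thus harmonic, across $\{r=0\}$. Its $L^1$ norm is bounded, so its derivatives are bounded on $B_{1/2}$. The case $m=-2$ is (b).

Expand each $h$ at the origin up to order $1-m$. The Taylor polynomials are even in $r$. The remainder contributes at most $Cr^m|(x,y)|^{2-m}$ to $F$, which has $\|\cdot\|_s\le Cs$ for $s\le\frac12$. Let $P$ be the sum of the resulting terms of total degree at most $0$. The terms of total degree $1$ with $m=0$ or $m=1$ belong to $\cR$. The one with $m=-2$ is
\[r^{-2}\big(\pi_3(y)-\tfrac16r^2\Delta\pi_3(y)\big),\]
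where $\pi_3$ is the cubic Taylor term of $\bar f$. It has $\|\cdot\|_s\le C|\nabla^3\bar f(0)|$. If $P=0$, averaging over slices shows that the second-order Taylor polynomial of $f$ vanishes.

\medskip

\emph{Step 2}. Let $F^\perp$ be the part of $F$ orthogonal to these eigenfunctions, and let $\Psi(r,y)$ be the $L^2(\Sigma)$ norm of $F^\perp(r\,\cdot,y)$. Where $\Psi>0$, the Jacobi equation and the Cauchy--Schwarz inequality give
\[\mathcal L\Psi:=\Psi_{rr}+\frac6r\Psi_r+\Delta_y\Psi-\frac9{r^2}\Psi\ge0.\]
Note that $\mathcal Lr^\sigma\le-r^{\sigma-2}$ for $\sigma\in[-3,\frac54]$.

Suppose that $\Psi\le Cr^\sigma$ on $\{r\le\ell,\ |y|\le\ell\}$, and let $-3<\sigma<\sigma'\le\min\{\sigma+2,\frac54\}$. For $|y_0|\le\ell/2$, compare $\Psi$ on $\{0<r\le\ell,\ |y-y_0|\le\ell/2\}$ with
\[C_1|y-y_0|^2r^\sigma+C_2r^{\sigma'}+\eps r^{-3}.\]
If $C_1$ and then $C_2$ are large, this is a supersolution that dominates $\Psi$ on the boundary and near $r=0$. The maximum principle, followed by $\eps\to0$, gives $\Psi(r,y_0)\le C_2r^{\sigma'}$.

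We apply this first with $(\ell,\sigma,\sigma')=(\frac12,-\frac52,-\frac12)$ and then with $(\frac14,-\frac12,\frac54)$. Since $F^\perp$ is a Jacobi field, interior estimates at scale $r$ give $|F^\perp|\le Cr^{5/4}$ in $B_{1/16}$. Hence $\|F^\perp\|_s\le Cs^{1/4}$ for $s\le\frac1{16}$.

With Step 1, this proves (c) for $s\le\frac1{16}$. For larger $s$, (c) follows from $\|F\|_1+\|P\|_1\le C$. We have also shown that $|F|\le Cr^{-2}$ near $0$. The same argument in a small ball about any other point of the spine gives (a).
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{BL} C.~Bellettini, K.~Leskas, \emph{Smooth approximations for constant-mean-curvature hypersurfaces with isolated singularities}, arXiv:2410.05566.

\bibitem{BMS} C.~Bellettini, K.~Marshall-Stevens, \emph{On isolated singularities and generic regularity of min-max CMC hypersurfaces}, arXiv:2307.10388.

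\bibitem{BDG} E.~Bombieri, E.~De Giorgi, E.~Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969).

\bibitem{BG} E.~Bombieri, E.~Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972).

\bibitem{CN} J.~Cheeger, A.~Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013).

\bibitem{CMS1} O.~Chodosh, C.~Mantoulidis, F.~Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, arXiv:2302.02253.

\bibitem{CMS2} O.~Chodosh, C.~Mantoulidis, F.~Schulze, \emph{Improved generic regularity of codimension-1 minimizing integral currents}, Ars Inven. Anal. (2024), Paper No.~3.

\bibitem{CMSW} O.~Chodosh, C.~Mantoulidis, F.~Schulze, Z.~Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, arXiv:2506.12852.

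\bibitem{DPM} G.~De Philippis, F.~Maggi, \emph{Sharp stability inequalities for the Plateau problem}, J. Differential Geom. 96 (2014).

\bibitem{FRS} A.~Figalli, X.~Ros-Oton, J.~Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES 132 (2020).

\bibitem{HS} R.~Hardt, L.~Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985).

\bibitem{Les} K.~Leskas, \emph{Smooth approximation of one-sided minimizing CMC hypersurfaces with isolated singularities}, arXiv:2611.34080.

\bibitem{Liu} Z.~Liu, \emph{Stability inequalities for Lawson cones}, Ann. Global Anal. Geom. 56 (2019).

\bibitem{Mag} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{OAI} OpenAI, \emph{The Solomon--Yau least-volume theorem}, preprint, September 2026, \texttt{github.com/openai/math}.

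\bibitem{Per} O.~Perdomo, \emph{First stability eigenvalue characterization of Clifford hypersurfaces}, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{Simoes} P.~Sim\~oes, \emph{A class of minimal cones in $\R^n$, $n\ge8$, that minimize area}, Ph.D. thesis, University of California, Berkeley, 1973.

\bibitem{Simon_notes} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Sim_unique} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).

\bibitem{Sim_max} L.~Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. 26 (1987).

\bibitem{Sim_cyl} L.~Simon, \emph{Uniqueness of some cylindrical tangent cones}, Comm. Anal. Geom. 2 (1994).

\bibitem{Sim_decay} L.~Simon, \emph{A general asymptotic decay lemma for elliptic problems}, Handbook of geometric analysis, No.~1, International Press, 2008.

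\bibitem{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968).

\bibitem{Sze} G.~Sz\'ekelyhidi, \emph{Uniqueness of certain cylindrical tangent cones}, preprint, 2020.

\bibitem{Wang} Z.~Wang, \emph{Mean convex smoothing of mean convex cones}, arXiv:2202.07851.

\bibitem{Wu} C.~Wu, \emph{New characterizations of the Clifford tori and the Veronese surface}, Arch. Math. 61 (1993).

\bibitem{Zhu} J.~J.~Zhu, \emph{First stability eigenvalue of singular minimal hypersurfaces in spheres}, Calc. Var. Partial Differential Equations 57 (2018).

\end{thebibliography}
\end{small}

\end{document}
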